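\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Rec}[equation]{Recollection}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\mmod}{mod}

\newcommand{\kk}{\Bbbk}
\newcommand{\Iw}[1]{\kk[\![#1]\!]}
\newcommand{\hotimes}{\mathbin{\hat\otimes}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bS}{\mathbf{S}}
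\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\fm}{\mathfrak{m}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Permutation resolutions of Iwasawa modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finitely generated module over the mod~$p$ Iwasawa
algebra of a compact $p$-adic Lie group has a resolution of uniformly
bounded length by summands of finitely generated permutation modules with
finite stabilisers.
\end{abstract}

\maketitle

Let $G$ be a compact $p$-adic Lie group, for instance
$\mathrm{GL}_n(\mathbb{Z}_p)$, and let $\kk$ be a field of
characteristic~$p$. The completed group algebra $\Iw{G}$, or \emph{Iwasawa
algebra}, is noetherian. Its finitely generated modules are the duals of the
admissible smooth representations of~$G$. By work of Lazard, Serre and
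Brumer, it has finite global dimension exactly when $G$ has no element of
order~$p$. In the presence of $p$-torsion one must therefore resolve by
something more than projectives, and the finite subgroups provide
candidates. By a \emph{permutation module} we mean a finite direct sum of
modules $\Iw{G/F}$ with $F\le G$ \emph{finite}. A \emph{$p$-permutation
module} is a direct summand of a permutation module.

Given a $\Iw{G}$-module $M$, we look for an exact sequence
\begin{equation}
\label{eq:res}
0\to P_\ell\to \cdots \to P_1\to P_0\to M\to 0
\end{equation}
in which the $P_i$ are $p$-permutation modules. Finite generation of $M$ is
necessary, and it turns out to be sufficient.

\begin{Thm}
\label{thm:main}
Let $G$ be a compact $p$-adic Lie group. There is an integer $\ell$ such
that every finitely generated $\Iw{G}$-module $M$ has a
resolution~\eqref{eq:res} by $p$-permutation modules. If $G$ is a pro-$p$
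group then the $P_i$ are permutation modules.
\end{Thm}

Dually, every admissible smooth representation of $G$ over $\kk$ has a
coresolution of length at most $\ell$ by summands of finite sums of the
function spaces $C^\infty(G/F,\kk)$, with $F$ finite.

For finite $G$, Balmer and Benson~\cite{BB} found a finite resolution of
$M\oplus M'$ for a suitable complement $M'$, and Balmer and
Gallauer~\cite{BG} removed the complement by an argument in the Grothendieck
group. For discrete groups with a finite-dimensional classifying space for
proper actions, G\'omez and Pol~\cite{GP} treat modules of type
$\mathrm{FP}_\infty$ up to direct summands. They ask whether the complement
can be removed, and point to the lack of $K$-theoretic information as the
obstacle \cite[Question~8.7, Remark~8.8]{GP}. Theorem~\ref{thm:main} answers
the corresponding question for compact $p$-adic Lie groups. For the trivial
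module over a profinite group, permutation complexes with finite stabilisers
were constructed by Symonds~\cite{Sy}.

The proofs for finite groups use filtrations with simple quotients, which
are not available when $\dim G>0$. Restriction to a finite subgroup is also
problematic, as it destroys finite generation. We proceed in two steps.
First we show that $M$ is noetherian over a ring of invariants that acts on
$\Iw{G/F}$ by endomorphisms (Proposition~\ref{prop:noeth}). From this we
deduce that permutation modules generate the bounded derived category
(Theorem~\ref{thm:gen}). Then we remove the complement by descent from the
normalisers of finite $p$-subgroups. This second step also proves that the
negative $K$-groups of $\Iw{G}$ vanish (Theorem~\ref{thm:K}).

\begin{Rec}
\label{rec:groups}
We use the following facts; see \cite{La} and \cite[Chapters 4, 7, 8,
9]{DDMS}. Closed subgroups of $G$, and quotients by closed normal subgroups,
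are compact $p$-adic Lie groups. The finite $p$-subgroups of $G$ form
finitely many conjugacy classes. There is an open normal uniform pro-$p$
subgroup $U\le G$, which we fix. It is torsion-free, and $\kk$ has a finite
resolution by free $\Iw{U}$-modules of finite rank. The algebra $\Iw{U}$ is
complete for its augmentation ideal $\fm$, and $\gr_\fm\Iw{U}$ is the
symmetric algebra on $\kk\otimes U/U^p$. There is a Lie lattice $L$ over
$\mathbb{Z}_p$, on which $G$ acts linearly, and a bijection
$\exp\colon L\to U$ which is equivariant for conjugation. For every power
$q$ of $p$, the Campbell--Hausdorff formula shows that $\exp$ induces an
isomorphism of groups $qL/q^2L\cong U^q/U^{q^2}$.
\end{Rec}

\begin{Rec}
\label{rec:modules}
Write $\mmod(G)$ for the category of finitely generated left
$\Iw{G}$-modules and $\cD(G)$ for its bounded derived category. Complexes
are indexed homologically. The category $\mmod(G)$ is a full subcategory of
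the category of pseudocompact modules~\cite{Bru}, in which cofiltered limits
and the completed tensor product $\hotimes$ over $\kk$ are exact.
Resolutions by free modules of finite rank show that the induced functor on
bounded derived categories is fully faithful. For $H\le G$ closed,
$\Ind_H^G$ denotes completed induction. It is exact, preserves finite
generation, and sends $\Iw{H/F}$ to $\Iw{G/F}$.
\end{Rec}

To keep track of lengths, we work with complexes rather than resolutions.

\begin{Def}
For $n\ge0$, let $\cP_n$ be the class of objects of $\cD(G)$ isomorphic to a
complex of $p$-permutation modules concentrated in degrees $-n,\dots,n$.
\end{Def}

\begin{Rem}
\label{rem:good}
Such a complex can be made projective in as many low degrees as we wish, as
in~\cite{BG}. Put $r=[G:U]$. The Koszul complex
$J_\bullet=\Lambda^{\bullet+1}\kk[G/U]$ of the augmentation is a resolution
of $\kk$ of length $r-1$. Its terms are sums of modules induced from sign
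characters, so they are summands of permutation modules for the finite group
$G/U$. By the Mackey formula, tensoring with $J_i$ preserves $p$-permutation
$\Iw{G}$-modules. Tensoring with $J_0=\kk[G/U]$ makes them projective,
because $U$ is torsion-free.

Hence if $X$ is a complex of $p$-permutation modules in degrees
$-n,\dots,n$, then $X\otimes J^{\otimes m}\to X$ is a quasi-isomorphism
whose source consists of $p$-permutation modules, lies in degrees
$-n,\dots,n+mr$, and is projective in degrees less than $m-n$.
\end{Rem}

This gives a uniform version of the two out of three property of~\cite{BB}.

\begin{Prop}
\label{prop:23}
For every $n$ there is an $n'$ with the following property. If two vertices
of an exact triangle in $\cD(G)$ lie in $\cP_n$, then the third lies in
$\cP_{n'}$.
\end{Prop}

\begin{proof}
After rotating the triangle and increasing $n$ by one, it is enough to treat
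the cone of a morphism $f\colon X\to Y$ in $\cD(G)$, where $X$ and $Y$ are
complexes of $p$-permutation modules in degrees $-n,\dots,n$. Replace $X$ by
$X\otimes J^{\otimes(2n+2)}$, so that the subcomplex $X_{\le n+1}$ consists
of projectives. The restriction of $f$ to $X_{\le n+1}$ is then represented
by a chain map. As $Y_{n+1}=0$, this extends by zero to a chain map
$f'\colon X\to Y$. The difference $f-f'$ factors through $X/X_{\le n+1}$,
which has no non-zero morphism to $Y$ in $\cD(G)$ for degree reasons. Thus
$f=f'$, and the mapping cone of $f'$ is as required.
\end{proof}

Our substitute for finite dimensionality is the next result. If $U$ were
abelian, it would follow by taking norms. In general a product over an orbit
is not invariant, but it is close to an invariant built in the Lie lattice.

\begin{Prop}
\label{prop:noeth}
Let $F\le G$ be a finite $p$-subgroup, and let $A_F=\Iw{U}^F$ be the ring of
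invariants under conjugation. Then every finitely generated $\Iw{G}$-module
is a noetherian $A_F$-module.
\end{Prop}

\begin{proof}
Since $U$ is open, it suffices to show that $\Iw{U}$ is a noetherian left
$A_F$-module. Choose $g_1,\dots,g_d\in U$ giving a basis of $U/U^p$ in which
the $p$-group $F$ acts unitriangularly. Let $x_i$ be the symbol of $g_i-1$.
Thus $\gr\Iw{U}=\kk[x_1,\dots,x_d]$, and $f(x_i)-x_i$ lies in the span of
$x_1,\dots,x_{i-1}$ for $f\in F$. Choose a power $q$ of $p$ with $q>|F|$,
and set
\[
u_i=\sum_{S\subseteq F}(-1)^{|F|-|S|}\,
\exp\Big(q\sum_{f\in S}\log(fg_if^{-1})\Big)\ \in\ \Iw{U}.
\]
The inner sum is taken in $L$ and the outer sum in the group algebra.
Conjugation by $F$ permutes the terms, so $u_i\in A_F$.

By Recollection~\ref{rec:groups}, the element $u_i$ has the same image in
$\kk[U/U^{q^2}]$ as
\[
\prod_{f\in F}(fg_i^qf^{-1}-1)=\prod_{f\in F}(fg_if^{-1}-1)^q,
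\]
with the factors in any order. The kernel of $\Iw{U}\to\kk[U/U^{q^2}]$ lies
in $\fm^{q^2}$, because $g^{q^2}-1=(g-1)^{q^2}$. As $q|F|<q^2$, the symbol
of $u_i$ is $\prod_{f\in F}f(x_i)^q$. By triangularity, the only common zero
of these $d$ polynomials is the origin. Hence $\kk[x_1,\dots,x_d]$ is a
noetherian module over the subalgebra $B\subseteq\gr A_F$ that they
generate.

Now let $I\subseteq\Iw{U}$ be an $A_F$-submodule, with the induced
filtration. Pick $y_1,\dots,y_s\in I$ whose symbols generate $\gr I$ over
$B$. Subtracting leading terms successively expresses any $y\in I$ as
$\sum a_jy_j$, where each $a_j$ is a convergent series of elements of $A_F$.
Since $A_F$ is closed, $a_j\in A_F$. So $I$ is finitely generated.
\end{proof}

It is easier to build $M$ from permutation modules if infinite products of
them are allowed. Call a pseudocompact module a \emph{cell} if it has the
form $\Iw{G/F}\hotimes V$, where $F$ is finite and $V$ is a pseudocompact
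vector space with trivial action. The construction below is Serre's tensor
induction; compare~\cite{Sy}.

\begin{Lem}
\label{lem:cells}
Suppose that $G$ is pro-$p$. There are integers $b,c$ such that, in the
bounded derived category of pseudocompact modules, every $M\in\mmod(G)$ is
an iterated extension of at most $c$ objects $C[j]$, with $C$ a cell and
$0\le j\le b$.
\end{Lem}

\begin{proof}
Let $R_\bullet\to\kk$ be a finite resolution by free $\Iw{U}$-modules of
finite rank. The group $G$ acts on
$Y_\bullet=R_\bullet\hotimes\cdots\hotimes R_\bullet$ ($r$ factors) through
the usual homomorphism $G\to U\wr\Sigma_r$, with Koszul signs. This makes
$Y_\bullet$ a finite resolution of $\kk$ over $\Iw{G}$. The summands
$R_{i_1}\hotimes\cdots\hotimes R_{i_r}$ are permuted by $G$. The stabiliser
of a summand acts on it by permuting a profinite basis, up to a sign
character. This character is trivial in $\kk^\times$ since $G$ is pro-$p$.
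So each $Y_j$ is isomorphic to $\Iw{X}$ for a profinite $G$-space $X$ on
which $U$ acts freely. In particular the stabilisers in $X$ are finite.

We claim that $\Iw{X}$ has a finite filtration whose quotients are cells.
List representatives $F_1,\dots,F_s$ of the conjugacy classes of finite
subgroups by non-increasing order, and consider the closed subspaces
$X_t=\bigcup_{a\le t}G\cdot X^{F_a}$. Fix $t$ and put
\[
F=F_t,\qquad N=N_G(F),\qquad Z=X^F,\qquad Z'=Z\cap X_{t-1}.
\]
The points of $X_t\smallsetminus X_{t-1}$ are those whose stabiliser is
conjugate to $F$. Thus $W=N/F$ acts freely on $Z\smallsetminus Z'$, and
$G\times_N(Z\smallsetminus Z')\to X_t\smallsetminus X_{t-1}$ is a proper
continuous bijection, hence a homeomorphism. Therefore
\[
\Iw{X_t}/\Iw{X_{t-1}}\cong\Ind_N^G\big(\Iw{Z}/\Iw{Z'}\big).
\]
The module $\Iw{Z}/\Iw{Z'}$ is the cofiltered limit of the modules
$\Iw{Z''}$, where $Z''$ runs over the compact open $W$-stable subsets of
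$Z\smallsetminus Z'$. Each $\Iw{Z''}$ is projective over $\Iw{W}$, as $Z''$
is a free profinite $W$-space. The functor $\Ext^1_{\Iw{W}}(-,\kk)$ turns
cofiltered limits into colimits, so it vanishes on $\Iw{Z}/\Iw{Z'}$. Since
$W$ is pro-$p$, this module is free, that is, of the form
$\Iw{W}\hotimes V$. Its induction to $G$ is a cell, and the claim follows.

Finally, $M\hotimes Y_\bullet$ is a resolution of $M$, and
\[
M\hotimes\Iw{G/F}\hotimes V\cong\Ind_F^G(\Res^G_FM\hotimes V).
\]
The powers of the augmentation ideal of $\kk F$ filter the right-hand side
by at most $|F|$ cells. None of the numbers involved depends on $M$.
\end{proof}

We can now replace the cells by finitely generated permutation modules,
using the ghost lemma (see~\cite{Ch}).

\begin{Thm}
\label{thm:gen}
The modules $\Iw{G/E}$, for $E$ a finite elementary abelian $p$-subgroup,
generate $\cD(G)$ as a thick subcategory. Moreover, there is an $n$ such
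that $M\oplus M[1]\in\cP_n$ for every $M\in\mmod(G)$.
\end{Thm}

\begin{proof}
A Sylow pro-$p$ subgroup $S$ is open in $G$, and $M$ is a summand of
$\Ind_S^G\Res^G_SM$. If $M$ is a summand of $X$, then $M\oplus M[1]$ is the
cone of an idempotent endomorphism of $X$. Also, by Carlson's
theorem~\cite{Ca}, the trivial module of a finite $p$-group $F$ lies in the
thick subcategory generated by the $\kk[F/E]$ with $E$ elementary abelian.
In view of Proposition~\ref{prop:23}, it therefore suffices to prove the
following for $G$ pro-$p$: with $b,c$ as in Lemma~\ref{lem:cells}, every
$M\in\mmod(G)$ is a summand of an iterated extension of $c$ objects, each of
which is a finite sum of objects $\Iw{G/F}[j]$ with $0\le j\le b$.

Let $F$ be finite and let $Q_\bullet\to\kk$ be a resolution by free
$\kk F$-modules of finite rank. For $Z\in\cD(G)$, the complex
$\Hom_F(Q_\bullet,Z)$ computes
\[
\Hom(\Iw{G/F}[j],Z)=\rH^{-j}(F,Z).
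\]
It is a complex of $A_F$-modules, since $A_F$ commutes with $F$. Each of its
terms is a finite sum of terms of $Z$. By Proposition~\ref{prop:noeth}, the
$A_F$-module $\rH^{-j}(F,Z)$ is finitely generated. On the left-hand side,
$a\in A_F$ acts by precomposition with the endomorphism of $\Iw{G/F}$ given
by right multiplication by $a$.

There are finitely many conjugacy classes of subgroups $F$. Choosing
generators therefore gives a morphism $T\to Z$, with $T$ a finite sum of
objects $\Iw{G/F}[j]$, $0\le j\le b$, which is surjective on $\rH^{-j}(F,-)$
for all $F$ and all $0\le j\le b$. Complete it to a triangle
$T\to Z\to Z'\to T[1]$. Then $Z\to Z'$ is zero on all these cohomology
groups.

For a cell $C=\Iw{G/F}\hotimes V$, the projective resolution
$\Ind_F^G(Q_\bullet\otimes V)$ and the exactness of
$\Hom_{\mathrm{cont}}(V,-)$ on pseudocompact vector spaces give a natural
isomorphism
\[
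\Hom(C[j],Z)\cong\Hom_{\mathrm{cont}}\big(V,\rH^{-j}(F,Z)\big).
\]
So $Z\to Z'$ kills every morphism $C[j]\to Z$ with $0\le j\le b$. Iterate
the construction to get $M=Z_0\to Z_1\to\cdots\to Z_c$. By induction on $i$,
a composite of $i$ consecutive maps of this sequence kills every morphism
from an iterated extension of $i$ such shifted cells. By
Lemma~\ref{lem:cells} and the full faithfulness in
Recollection~\ref{rec:modules}, the composite $M\to Z_c$ is zero in
$\cD(G)$. Hence $M$ is a summand of its fibre, which is an iterated
extension of the $c$ objects $T$ used.
\end{proof}

To pass from $M\oplus M[1]$ to $M$ we need to control the Grothendieck group
$\rG_0(\Iw{G})$ of $\mmod(G)$. We do this by letting the group vary.

\begin{Def}
Let $\cO(G)$ be the category of $G$-sets with finitely many orbits and
closed stabilisers. For $X\in\cO(G)$, choose orbit representatives $x$ and
put $\cD(X)=\prod_x\cD(G_x)$. Let $f\colon X\to Y$ be a $G$-map, and let $y$
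be the representative of the orbit of $f(x)$. Tensoring with the bimodule
\[
\Iw{\{g\in G\mid g\,f(x)=y\}}
\]
is an exact functor $\mmod(G_x)\to\mmod(G_y)$; it is conjugation followed by
induction. Multiplication in $G$ identifies composites of these functors
associatively. Regarding derived categories as stable $\infty$-categories,
we obtain a covariant functor $X\mapsto\cD(X)$ on $\cO(G)$, with value
$\cD(H)$ at the orbit $G/H$.

By a \emph{family} we mean a non-empty set $\cF$ of finite $p$-subgroups of
$G$, closed under conjugation and passage to subgroups. Let
$\cD_\cF(X)\subseteq\cD(X)$ be the thick subcategory generated by the
modules $\Iw{G_x/F}$ with $F\in\cF$ and $F\le G_x$. These form a subfunctor
of $\cD$. For $\cF=\{1\}$ we get the perfect complexes. For the family of
all finite $p$-subgroups we get all of $\cD(X)$, by Theorem~\ref{thm:gen}
applied to the groups $G_x$.
\end{Def}

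The layer between two adjacent families depends only on fixed points. This
is a form of the localisation theorem of Borel and Quillen.

\begin{Lem}
\label{lem:excision}
Let $\cF\subset\cF'$ be families whose difference is the conjugacy class of
a subgroup $F$. Put $N=N_G(F)$, and let $\cE\subset\cE'$ be the families in
$N$ consisting of the proper subgroups of $F$ and of all subgroups of $F$.
For $X\in\cO(G)$ we have $X^F\in\cO(N)$, and the natural functor
\[
\cD_{\cE'}(X^F)/\cD_{\cE}(X^F)\longrightarrow\cD_{\cF'}(X)/\cD_{\cF}(X)
\]
induced by $G\times_NX^F\to X$ is an equivalence after idempotent
completion.
\end{Lem}

\begin{proof}
We may take $X=G/H$. The rule $gH\mapsto g^{-1}Fg$ matches the $N$-orbits on
$X^F$ with the $H$-conjugacy classes of those $G$-conjugates of $F$ that lie
in $H$. There are finitely many such classes, say with representatives
$F_1,\dots,F_m$. The functor is then the sum of the inductions from the
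groups $H_i=N_H(F_i)$. It sends the generators $\Iw{H_i/F_i}$ of the source
to the generators $T_i=\Iw{H/F_i}$ of the target $\cQ$. So it is enough to
compare graded morphisms between these generators.

Fix $i$, and note that $F_i\ne1$. Every maximal subgroup $F'<F_i$ gives a
class in $\rH^2(F_i,\kk)$, represented by
\[
0\to\kk\to\kk[F_i/F']\to\kk[F_i/F']\to\kk\to0,
\]
which restricts to zero on $F'$. Let $e$ be the product of these classes. It
restricts to zero on every proper subgroup, and its cone lies in the thick
subcategory generated by the modules $\kk[F_i/F']$.

Let $Y=\varprojlim Y_\alpha$ be a profinite $F_i$-space, with the $Y_\alpha$
finite. Then $\Iw{Y}/\Iw{Y^{F_i}}$ is the limit of the modules
$\kk[Y_\alpha]/\kk[Y_\alpha^{F_i}]$, whose cohomology is killed by $e$. The
cohomology of $F_i$ commutes with cofiltered limits of finite-dimensional
modules. Hence
\begin{equation}
\label{eq:smith}
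\rH^*(F_i,\Iw{Y^{F_i}})[e^{-1}]\xrightarrow{\ \sim\ }
\rH^*(F_i,\Iw{Y})[e^{-1}].
\end{equation}
In particular, $\Hom^*(T_i,-)[e^{-1}]=\rH^*(F_i,-)[e^{-1}]$ vanishes on the
generators of $\cD_\cF(X)$, and therefore on all of $\cD_\cF(X)$.

On the other hand, $e$ induces a graded endomorphism of $T_i$ with cone in
$\cD_\cF(X)$, so it is invertible in $\cQ$. For $Z\in\cD_{\cF'}(X)$ it
follows that
\[
\Hom^*_\cQ(T_i,Z)
=\varinjlim_{Z\to Z'}\Hom^*(T_i,Z')[e^{-1}]
=\rH^*(F_i,Z)[e^{-1}],
\]
where the colimit is over morphisms with cone in $\cD_\cF(X)$. Together
with~\eqref{eq:smith}, this gives
\[
\Hom^*_\cQ(T_i,T_j)\cong\rH^*\big(F_i,\Iw{(H/F_j)^{F_i}}\big)[e^{-1}].
\]
The set $(H/F_j)^{F_i}$ is empty for $i\ne j$ and equals $H_i/F_i$ for
$i=j$. The same calculation in the source shows that the graded
endomorphisms of $\Iw{H_i/F_i}$ are $\rH^*(F_i,\Iw{H_i/F_i})[e^{-1}]$. Under
these identifications, induction is given by the inclusion
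$\Iw{H_i/F_i}\subseteq\Iw{H/F_i}$, so it is the isomorphism~\eqref{eq:smith}.
\end{proof}

We use non-connective $K$-theory $\bK$, with the following
properties~\cite{BGT,Sch}. It is invariant under idempotent completion and
sends Verdier sequences to cofibre sequences of spectra. On perfect
complexes over a ring it gives the usual $K$-groups, including the negative
groups of Bass. On the bounded derived category of a noetherian abelian
category it has no negative homotopy groups \cite[Theorem~7]{Sch}, and
$\pi_0$ is the Grothendieck group. Put
\[
\bS(X)=\bK\big(\cD(X)/\cD_{\{1\}}(X)\big)\qquad(X\in\cO(G)).
\]
For $H\le G$ closed, these properties give an exact sequence
\begin{equation}
\label{eq:les}
\rK_0(\Iw{H})\to\rG_0(\Iw{H})\to\pi_0\bS(G/H)\to\rK_{-1}(\Iw{H})\to0
\end{equation}
and isomorphisms
\begin{equation}
\label{eq:neg}
\pi_i\bS(G/H)\cong\rK_{i-1}(\Iw{H})\qquad(i<0).
\end{equation}

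Let $\cS_\bullet$ be the nerve of the poset of non-trivial finite
$p$-subgroups of $G$. It is a simplicial object of $\cO(G)$. The following
is an analogue of Brown's formula for Farrell cohomology
\cite[Chapter~X]{Bro}, and it uses the same contraction of fixed points.

\begin{Prop}
\label{prop:descent}
The map $|\bS(\cS_\bullet)|\to\bS(G/G)$ from the geometric realisation is an
equivalence.
\end{Prop}

\begin{proof}
Pass from $\{1\}$ to the family of all finite $p$-subgroups by adding one
conjugacy class at a time. This gives a finite filtration of the functor
$\bS$. By Lemma~\ref{lem:excision}, each layer has the form
$X\mapsto\Phi(X^F)$, where $F\ne1$ is a finite $p$-subgroup and $\Phi$ is a
functor from $\cO(N_G(F))$ to spectra that preserves finite coproducts.

Now $\cS_\bullet^F$ is the nerve of the poset of non-trivial finite
$p$-subgroups $F'$ normalised by $F$. The inequalities $F'\le F'F\ge F$
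contract it by $N_G(F)$-equivariant simplicial homotopies, and $\Phi$
preserves these. Hence $|\Phi(\cS_\bullet^F)|\to\Phi(\mathrm{pt})$ is an
equivalence. The statement therefore holds for every layer, and so for
$\bS$.
\end{proof}

The second assertion of the next theorem is in the spirit of Moody's
induction theorem for polycyclic-by-finite groups~\cite{Mo}. The two
assertions have to be proved together.

\begin{Thm}
\label{thm:K}
We have $\rK_i(\Iw{G})=0$ for all $i<0$, and $\rG_0(\Iw{G})$ is generated by
the classes of $p$-permutation modules.
\end{Thm}

\begin{proof}
We use induction on the largest order $m(G)$ of a finite $p$-subgroup. If
$m(G)=1$, every object of $\cD(G)$ is perfect by Theorem~\ref{thm:gen}. Then
$\bS(G/G)=0$, and we conclude by~\eqref{eq:les} and~\eqref{eq:neg}.

In general, let $H\le G$ be a closed subgroup with a non-trivial finite
normal $p$-subgroup $F$. Then $m(H/F)<m(G)$, so the theorem holds for $H/F$.
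The kernel of $\Iw{H}\to\Iw{H/F}$ is nilpotent. Hence the two rings have the
same negative $K$-groups, and every object of $\mmod(H)$ has a finite
filtration by modules inflated from $H/F$. Inflation preserves
$p$-permutation modules because $F$ is finite. So the theorem holds for $H$.
By~\eqref{eq:les} and~\eqref{eq:neg}, the spectrum $\bS(G/H)$ is connective
and its $\pi_0$ is generated by the images of $p$-permutation
$\Iw{H}$-modules.

This applies to the stabiliser of any simplex $F_0\le\dots\le F_n$ of
$\cS_\bullet$, which contains $F_0$ as a normal subgroup. Thus
$\bS(\cS_\bullet)$ is a simplicial connective spectrum. By
Proposition~\ref{prop:descent}, $\bS(G/G)$ is connective and
$\pi_0\bS(\cS_0)\to\pi_0\bS(G/G)$ is onto. Since induction preserves
$p$-permutation modules, $\pi_0\bS(G/G)$ is generated by the images of
$p$-permutation $\Iw{G}$-modules.

Now take $H=G$ in~\eqref{eq:les} and~\eqref{eq:neg}. Connectivity gives
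$\rK_i(\Iw{G})=0$ for $i\le-2$. The map $\rG_0(\Iw{G})\to\pi_0\bS(G/G)$ is
onto, so $\rK_{-1}(\Iw{G})=0$. Finally, $\rG_0(\Iw{G})$ is generated by
$p$-permutation modules and projectives, and projectives are themselves
$p$-permutation modules.
\end{proof}

\begin{Rem}
Elementary abelian stabilisers suffice in Theorem~\ref{thm:gen}, but not in
Theorem~\ref{thm:main} or Theorem~\ref{thm:K}. For $G$ cyclic of order
$p^2$, the corresponding permutation modules have dimension divisible by
$p$, so they cannot resolve $\kk$ in finitely many steps. Nor can one ask
that~\eqref{eq:res} stay exact on the fixed points of all finite subgroups.
This already fails for most finite groups, by Bouc, Stancu and
Webb~\cite{BSW}.
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M\in\mmod(G)$. By Theorem~\ref{thm:K} there are $p$-permutation modules
$P,P'$ with $[M\oplus P]=[P']$ in $\rG_0(\Iw{G})$. Write this equality as a
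consequence of the defining relations, and add up the short exact sequences
that occur with each sign. We obtain exact sequences
\[
0\to X\to Y\to Z\to0
\qquad\text{and}\qquad
0\to X'\to Y'\to Z'\to0
\]
in $\mmod(G)$, and an isomorphism
\[
M\oplus P\oplus X\oplus Z\oplus Y'\ \cong\ P'\oplus X'\oplus Z'\oplus Y.
\]
Add $C=(X\oplus Z\oplus X'\oplus Z')[1]$ to both sides. The result reads
$M\oplus P\oplus D\cong P'\oplus D'$, where
\[
D=X\oplus Z\oplus Y'\oplus C
\qquad\text{and}\qquad
D'=X'\oplus Z'\oplus Y\oplus C.
\]
The object $D$ is an extension of two objects of the form $V\oplus V[1]$,
namely for $V=X\oplus Z\oplus X'$ and $V=Z'$. The same holds for $D'$, by
symmetry. Theorem~\ref{thm:gen} and Proposition~\ref{prop:23} put $D$ and
$D'$ in $\cP_{n'}$, for some $n'$ independent of $M$. Applying
Proposition~\ref{prop:23} to the split triangle
$P\oplus D\to P'\oplus D'\to M$, we get $M\in\cP_n$ with $n$ independent
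of~$M$.

By Remark~\ref{rem:good} with $m=n+1$, the module $M$ is isomorphic in
$\cD(G)$ to a complex $P_\bullet$ of $p$-permutation modules in degrees
$-n,\dots,\ell$, where $\ell=n+(n+1)r$, which is projective in degrees at
most $0$. This complex is exact in negative degrees, so its module of
$0$-cycles is a direct summand of $P_0$. Replacing $P_0$ by that summand and
discarding the negative degrees gives the resolution~\eqref{eq:res}.

Finally, suppose that $G$ is pro-$p$. Then $\Iw{G}$ is local and $\Iw{G/F}$
is cyclic. An endomorphism of $\Iw{G/F}$ that is non-zero on its
one-dimensional top is surjective, and hence bijective since the module is
noetherian. So $\Iw{G/F}$ has a local endomorphism ring. By the
Krull--Schmidt--Azumaya theorem, every $p$-permutation module is a
permutation module.
\end{proof}

\begin{thebibliography}{DDMS}

\bibitem[BB]{BB}
P.~Balmer and D.~Benson, \emph{Resolutions by permutation modules},
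arXiv:2003.04373.

\bibitem[BG]{BG}
P.~Balmer and M.~Gallauer, \emph{Finite permutation resolutions}, Duke
Math.\ J. \textbf{172} (2023); arXiv:2009.14091.

\bibitem[BGT]{BGT}
A.~J. Blumberg, D.~Gepner and G.~Tabuada, \emph{A universal characterization
of higher algebraic $K$-theory}, Geom.\ Topol. \textbf{17} (2013), 733--838.

\bibitem[BSW]{BSW}
S.~Bouc, R.~Stancu and P.~Webb, \emph{On the projective dimensions of Mackey
functors}, Algebr.\ Represent.\ Theory \textbf{20} (2017).

\bibitem[Bro]{Bro}
K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87,
Springer, 1982.

\bibitem[Bru]{Bru}
A.~Brumer, \emph{Pseudocompact algebras, profinite groups and class
formations}, J.~Algebra \textbf{4} (1966), 442--470.

\bibitem[Ca]{Ca}
J.~F. Carlson, \emph{Cohomology and induction from elementary abelian
$p$-subgroups}, Q.~J.~Math. \textbf{51} (2000), 169--181.

\bibitem[Ch]{Ch}
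J.~D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts
and skeleta}, Adv.\ Math. \textbf{136} (1998), 284--339.

\bibitem[DDMS]{DDMS}
J.~D. Dixon, M.~P.~F. du Sautoy, A.~Mann and D.~Segal, \emph{Analytic
pro-$p$ groups}, second edition, Cambridge University Press, 1999.

\bibitem[GP]{GP}
J.~O. G\'omez and L.~Pol, \emph{Descent and finite permutation resolutions
for discrete groups}, arXiv:2605.31384.

\bibitem[La]{La}
M.~Lazard, \emph{Groupes analytiques $p$-adiques}, Publ.\ Math.\ IH\'ES
\textbf{26} (1965).

\bibitem[Mo]{Mo}
J.~A. Moody, \emph{Brauer induction for $G_0$ of certain infinite groups},
J.~Algebra \textbf{122} (1989), 1--14.

\bibitem[Sch]{Sch}
M.~Schlichting, \emph{Negative $K$-theory of derived categories}, Math.~Z.
\textbf{253} (2006), 97--134.

\bibitem[Sy]{Sy}
P.~Symonds, \emph{Permutation complexes for profinite groups}, Comment.\
Math.\ Helv. \textbf{82} (2007), 1--37.

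\end{thebibliography}

\end{document}
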